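\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Disk}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}

\title{Newton's method for the conformal barycenter:\\ a short convergence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability measure on the unit sphere of a Hilbert space is stable if each of its atoms has mass less than $1/2$. Cantarella and Schumacher showed that such a measure has a unique conformal barycenter, and that a regularized Newton's method with line search converges to it quadratically from any starting point.

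We give a short, self-contained proof of this theorem in arbitrary Hilbert spaces. The distance formula for an inversion takes the place of the geometry of viewing cones, and no Kantorovich theorem or other general convergence theorem is used. The asymptotic error constant is at most $1/(2\lambda_*)$, where $\lambda_*$ is the bottom of the spectrum of the Hessian at the barycenter. We also correct one endpoint in the original statement: when the Armijo constant is exactly $1/2$, the method still converges, but it may do so only linearly.

\medskip\noindent
\textbf{MSC-2020 classification:} 65E10, 65K10, 53-08
\end{abstract}

\section{Introduction}

The \emph{conformal barycenter}, introduced by Douady and Earle~\cite{DE}, assigns a point of hyperbolic space to a measure $\mu$ on its sphere at infinity. Each point $x$ of the sphere pulls on a point $w$ of the Poincar\'e ball with a unit force $V_x(w)$, directed along the geodesic from $w$ to $x$. The barycenter is the point of equilibrium, where
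\[
F_\mu(w) := \int V_x(w)\,\dd\mu(x) = 0 .
\]
Douady and Earle used it to extend circle homeomorphisms to the disk. In the work of Kapovich and Millson~\cite{KM}, it determines the M\"obius transformation of the edge directions that closes up an open polygon.

In finite dimensions, existence and uniqueness are classical when all atoms of $\mu$ have mass less than $1/2$. Douady and Earle found a geodesically convex potential $\Psi_\mu$ for $F_\mu$, and Millson and Zombro~\cite{MZ} obtained the barycenter by minimizing it; see Laugesen~\cite{La} for a general treatment. On the circle, the barycenter can be computed by an iteration studied by Abikoff and Ye~\cite{AY}.

Cantarella and Schumacher~\cite[Theorem~5.9]{CS} extended existence and uniqueness to every Hilbert space, and proved global, eventually quadratic, convergence of a damped and regularized Newton's method. Their proof first quantifies the hypothesis on atoms by a diagonal argument. It then bounds the Hessian of $\Psi_\mu$ by the masses of viewing cones, and follows the angles of these cones as the viewpoint moves. Finally, it appeals to the Riemannian Kantorovich theorem of Ferreira and Svaiter~\cite{FS} and to five results of Ring and Wirth~\cite{RW} on line search methods.

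Our purpose is to prove this theorem more simply, by means of three observations. First, sets whose masses tend to $1/2$ cannot avoid one another: some point lies in infinitely many of them. This replaces the diagonal argument. Second, the map $x\mapsto V_x(w)$ is, up to a similarity, the Euclidean inversion centered at $w$. So it distorts distances by an explicit factor, and this replaces the viewing cones. Third, a single Taylor estimate for $F_\mu$ along the search line gives both the acceptance of full steps and the quadratic rate. Existence comes along the way, because the iterates form a Cauchy sequence.

We keep the plan of~\cite{CS}, which is to confine the iterates to a region where $\Psi_\mu$ is uniformly convex, but we assume none of its results. Our treatment of the line search follows the classical arguments of Wolfe and Zoutendijk (see~\cite[Chapter~3]{NW}) and of Dennis and Mor\'e~\cite{DM}. Here they are short enough to be given in full.

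We derive the formulas we need in Section~\ref{sec:background}, bound the potential and its Hessian in Section~\ref{sec:stable}, and prove the theorem in Section~\ref{sec:main}. One point of the statement needs care. In~\cite{CS}, the Armijo constant may be any $c_1\in(0,1/2]$. We prove convergence on this whole range and quadratic convergence for $c_1<1/2$ (Theorem~\ref{thm:main}). Section~\ref{sec:endpoint} shows that the quadratic rate is false for $c_1=1/2$.

\section{Background}\label{sec:background}

Let $H$ be a real Hilbert space, not necessarily separable, with open unit ball $\Disk$ and unit sphere $\Sphere$. We equip $\Disk$ with the complete metric $g|_w = 4(1-|w|^2)^{-2}\langle\cdot,\cdot\rangle$, and write $|\cdot|_g$, $d_g$ and $\nabla$ for its norm, distance and covariant derivative. The unit speed geodesics starting at the origin are $t\mapsto \tanh(t/2)\,x$, with $x\in\Sphere$.

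\subsection{Shifts as inversions}

For $w\in\Disk$, the \emph{shift}
\[
\sigma_w(z) := \frac{(1-|w|^2)(z-w)-|z-w|^2\,w}{1-2\langle w,z\rangle+|w|^2|z|^2}
\]
is a homeomorphism of $\Disk\cup\Sphere$ with inverse $\sigma_{-w}$, and it restricts to an isometry of $(\Disk,g)$ taking $w$ to $0$. These standard facts~\cite{Ah} rest on identities among finitely many vectors, so they hold in any $H$. On the sphere, the formula becomes
\begin{equation}\label{eq:inversion}
\sigma_w(x) = (1-|w|^2)\,\frac{x-w}{|x-w|^2}-w .
\end{equation}
Since $\bigl|a/|a|^2-b/|b|^2\bigr| = |a-b|/(|a||b|)$, we have for $x,y\in\Sphere$ that
\begin{equation}\label{eq:distortion}
|\sigma_w(x)-\sigma_w(y)| = \frac{(1-|w|^2)\,|x-y|}{|x-w|\,|y-w|} \geq \frac{1-|w|}{2}\,|x-y| .
\end{equation}

\subsection{Directors and potentials}

The \emph{director} $V_x(w)$ is the initial velocity of the unit speed geodesic ray from $w\in\Disk$ to $x\in\Sphere$. Thus $V_x(0)=x/2$, and $\sigma_w$ carries the vector field $V_x$ to $V_{\sigma_w(x)}$. As $\dd\sigma_w(w)=(1-|w|^2)^{-1}\id$, it follows that
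\begin{equation}\label{eq:director}
V_x(w)=\tfrac12(1-|w|^2)\,\sigma_w(x).
\end{equation}
By~\eqref{eq:inversion}, we have $V_x(w)=\frac12x+\langle x,w\rangle x-w+O(|w|^2)$. At the origin, $\nabla$ is the ordinary derivative, because the conformal factor has a critical point there. Hence
\begin{equation}\label{eq:nablaV}
\nabla_v V_x = g(V_x,v)\,V_x-v
\end{equation}
holds at the origin, and therefore, by shifting, everywhere.

\begin{definition}
Let $\mu$ be a Borel probability measure on $\Sphere$. We put
\[
F_\mu(w):=\int_\Sphere V_x(w)\,\dd\mu(x)
\quad\text{and}\quad
\Psi_\mu(w):=\int_\Sphere \log\frac{|x-w|^2}{1-|w|^2}\,\dd\mu(x),
\]
where the first integral is defined by its inner products with fixed vectors. A zero of $F_\mu$ is a \emph{conformal barycenter} of $\mu$. We call $\mu$ \emph{stable} if $\mu(\{x\})<1/2$ for all $x\in\Sphere$.
\end{definition}

On each ball $|w|\le r<1$, every $w$-derivative of these integrands is bounded uniformly in $x$. So $F_\mu$ and $\Psi_\mu$ are smooth, and we may differentiate under the integral. By~\eqref{eq:inversion}, the logarithm has Euclidean gradient $-2\sigma_w(x)/(1-|w|^2)$, hence hyperbolic gradient $-V_x(w)$. Thus $F_\mu=-\grad_g\Psi_\mu$, and the Hessian of $\Psi_\mu$ is the self-adjoint operator $A_\mu:=-\nabla F_\mu$. By~\eqref{eq:nablaV}, along any geodesic $\gamma$ the function $f=\Psi_\mu\circ\gamma$ satisfies
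\begin{equation}\label{eq:derivatives}
f'=-g(F_\mu,\gamma'),\qquad
f''=g(A_\mu\gamma',\gamma')=\int_\Sphere\bigl(|\gamma'|_g^2-g(V_x,\gamma')^2\bigr)\,\dd\mu(x).
\end{equation}
In particular, $0\preceq A_\mu\preceq\id$, and $\Psi_\mu$ is convex along geodesics. The bottom of the spectrum of $A_\mu(w)$ is a continuous function of $w$. By~\eqref{eq:director}, it equals
\begin{equation}\label{eq:lambda}
\lambda_\mu(w)=\inf_{u\in\Sphere}\int_\Sphere\bigl(1-\langle\sigma_w(x),u\rangle^2\bigr)\,\dd\mu(x).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $\gamma(t)=\exp_w(tv)$, and let $P_t$ be parallel transport along $\gamma$ from $\gamma(t)$ back to $w$. Then
\[
|P_tF_\mu(\gamma(t))-F_\mu(w)+t\,A_\mu(w)\,v|_g\le\tfrac12\,t^2\,|v|_g^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:nablaV}, the unit vector $y(t):=P_tV_x(\gamma(t))$ solves $y'=g(y,v)\,y-v$. Hence $y''=g(y',v)\,y+g(y,v)\,y'$. Because $v=g(y,v)\,y-y'$ is an orthogonal decomposition,
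\[
|y''|_g^2=|y'|_g^4+g(y,v)^2\,|y'|_g^2=|y'|_g^2\,|v|_g^2\le|v|_g^4 .
\]
So $|y(t)-y(0)-t\,y'(0)|_g\le\frac12t^2|v|_g^2$, and we integrate over $x$.
\end{proof}

\section{The potential of a stable measure}\label{sec:stable}

Stability enters the convergence proof only through two inequalities. They do the work of Lemmas~5.8 and~5.6 of~\cite{CS}, respectively. As there, the first is obtained by splitting the integral into a cap and its complement.

\begin{proposition}\label{prop:bounds}
If $\mu$ is stable, there is a $\delta\in(0,1)$ such that for all $w\in\Disk$,
\[
\Psi_\mu(w)\ge\delta\log\frac1{1-|w|}+\log\frac{\delta^2}{2}
\quad\text{and}\quad
\lambda_\mu(w)\ge\frac{\delta^3}{8}\,(1-|w|)^2 .
\]
\end{proposition}

The number $\delta$ comes from the following version of~\cite[Lemma~5.4]{CS}. Our proof uses neither compactness nor completeness.

\begin{lemma}\label{lem:caps}
If $\mu$ is stable, there is a $\delta\in(0,1)$ such that for every $z\in H$, the cap $C(z):=\{x\in\Sphere : |x-z|\le\delta\}$ has mass at most $(1-\delta)/2$.
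\end{lemma}

\begin{proof}
If not, then for each $n\ge2$ there is a closed set $C_n$ of diameter at most $2/n$ with $\mu(C_n)>(1-1/n)/2$. The decreasing sets $\bigcup_{n\ge m}C_n$ all have mass at least $1/2$, so their intersection contains a point $x$. This point lies in infinitely many $C_n$. Every ball around $x$ therefore contains infinitely many $C_n$, and so has mass at least $1/2$. Shrinking the ball gives $\mu(\{x\})\ge1/2$, contrary to stability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Take $\delta$ from Lemma~\ref{lem:caps} and put $\rho:=1-|w|\in(0,1]$. We have $|x-w|\ge\rho$ on $C(w)$, a set of mass at most $(1-\delta)/2$, and $|x-w|>\delta$ elsewhere. Since $1-|w|^2\le2\rho$,
\[
\Psi_\mu(w)\ge(1-\delta)\log\rho+2\log\delta-\log(2\rho),
\]
which is the first inequality.

Now let $u\in\Sphere$. The points $x$ outside the two caps $C(\sigma_w^{-1}(\pm u))$ form a set of mass at least $\delta$. By~\eqref{eq:distortion}, each of them satisfies $|\sigma_w(x)\mp u|\ge\delta\rho/2$, and hence
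\[
1-\langle\sigma_w(x),u\rangle^2\ge1-|\langle\sigma_w(x),u\rangle|
=\tfrac12\min_\pm|\sigma_w(x)\mp u|^2\ge\tfrac18\,\delta^2\rho^2 .
\]
Inserting this into~\eqref{eq:lambda} gives the second inequality.
\end{proof}

\section{Main result: Global and quadratic convergence}\label{sec:main}

\subsection{The algorithm}

We recall the method of~\cite[Section~5.6]{CS}. Fix $\alpha\ge0$, $0<c_1<c_2<1$ and $w_0\in\Disk$. Given $w_k$, abbreviate $F_k:=F_\mu(w_k)$ and set
\begin{equation}\label{eq:newton}
v_k:=\bigl(A_\mu(w_k)+\alpha\,|F_k|_g^2\,\id\bigr)^{-1}F_k,
\qquad
w_{k+1}:=\exp_{w_k}(\tau_kv_k).
\end{equation}
With $\gamma_k(t):=\exp_{w_k}(tv_k)$ and $f_k:=\Psi_\mu\circ\gamma_k$, we call a step size $\tau>0$ \emph{admissible} if
\begin{align}
f_k(\tau)&\le f_k(0)+c_1\,\tau f_k'(0) &&\text{(Armijo condition)},\label{eq:armijo}\\
f_k'(\tau)&\ge c_2\,f_k'(0) &&\text{(weak Wolfe condition)}.\label{eq:wolfe}
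\end{align}
We take $\tau_k=1$ if this is admissible, and any admissible step size otherwise.

The shifted variant in~\cite{CS} performs the same step at the origin for the pushforward $\mu_k:=(\sigma_{w_k})_\#\mu$, and maps the result back by $\sigma_{-w_k}$. The isometry $\sigma_{w_k}$ carries $F_\mu$ to $F_{\mu_k}$, hence $A_\mu$ to $A_{\mu_k}$ and, up to an additive constant, $\Psi_\mu$ to $\Psi_{\mu_k}$. So the two variants have the same admissible step sizes and the same iterates, and the following theorem covers both.

\begin{theorem}\label{thm:main}
Let $\mu$ be a stable Borel probability measure on $\Sphere$. Then $\mu$ has exactly one conformal barycenter $w_*$, and $\lambda_*:=\lambda_\mu(w_*)>0$. The iteration~\eqref{eq:newton} is well-defined and converges to $w_*$. If $c_1<1/2$, then $\tau_k=1$ for all large $k$, and
\[
d_g(w_{k+1},w_*)\le\Bigl(\frac1{2\lambda_*}+o(1)\Bigr)\,d_g(w_k,w_*)^2
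\quad\text{as } k\to\infty .
\]
\end{theorem}

\subsection{Proof of the convergence theorem}

\begin{proof}
Let $K:=\{w\in\Disk:\Psi_\mu(w)\le\Psi_\mu(w_0)\}$. By the first inequality of Proposition~\ref{prop:bounds}, $\Psi_\mu$ is bounded below and $1-|w|$ is bounded away from $0$ on $K$. By the second, $\lambda:=\inf_K\lambda_\mu>0$. So whenever $w_k\in K$, the direction $v_k$ is defined. Since $|F_k|_g\le1$ and $\lambda\id\preceq A_\mu(w_k)\preceq\id$, it satisfies
\begin{equation}\label{eq:direction}
|F_k|_g\le(1+\alpha)\,|v_k|_g
\quad\text{and}\quad
-f_k'(0)=g(F_k,v_k)\ge\lambda\,|v_k|_g^2 .
\end{equation}

\medskip\noindent
\textbf{Step 1:} \emph{The iteration is well-defined, stays in $K$, and $|v_k|_g\to0$.}
Suppose $w_k\in K$. If $v_k=0$, then $\tau_k=1$ and the sequence is constant from here on. Otherwise, $f_k(t)-c_1tf_k'(0)$ has negative slope at $0$ and tends to $+\infty$ as $t\to\infty$. So it attains its minimum over $[0,\infty)$ at some $\tau>0$. This $\tau$ satisfies~\eqref{eq:armijo}, and also~\eqref{eq:wolfe}, since $f_k'(\tau)=c_1f_k'(0)$. Thus admissible step sizes exist.

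For any admissible $\tau_k$, we get from~\eqref{eq:direction}, \eqref{eq:wolfe} and $f_k''\le|v_k|_g^2$ that
\[
(1-c_2)\,\lambda\,|v_k|_g^2\le f_k'(\tau_k)-f_k'(0)\le\tau_k\,|v_k|_g^2 .
\]
Hence $\tau_k\ge(1-c_2)\lambda$, and~\eqref{eq:armijo} gives
\begin{equation}\label{eq:decrease}
\Psi_\mu(w_k)-\Psi_\mu(w_{k+1})\ge c_1(1-c_2)\,\lambda^2\,|v_k|_g^2 .
\end{equation}
By induction, all iterates exist and lie in $K$. As $\Psi_\mu$ is bounded below, summing~\eqref{eq:decrease} shows that $|v_k|_g\to0$, and therefore $|F_k|_g\to0$.

\medskip\noindent
\textbf{Step 2:} \emph{The iterates converge to the unique barycenter.}
By convexity of $\Psi_\mu$, the unit speed geodesic segment between two points $w,z\in K$ lies in $K$. Integrating $f''\ge\lambda$ along it and using~\eqref{eq:derivatives}, we obtain
\begin{equation}\label{eq:error}
\lambda\,d_g(w,z)\le|F_\mu(w)|_g+|F_\mu(z)|_g .
\end{equation}
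So $(w_k)$ is a Cauchy sequence, and its limit $w_*\in K$ is a zero of $F_\mu$ with $\lambda_*\ge\lambda>0$. Any zero of $F_\mu$ minimizes the convex function $\Psi_\mu$, so it lies in $K$ and equals $w_*$ by~\eqref{eq:error}.

\medskip\noindent
\textbf{Step 3:} \emph{If $c_1<1/2$, the convergence is quadratic.}
We may assume that no $v_k$ vanishes, since otherwise $w_k=w_*$ and $\tau_k=1$ for all large $k$. Substitute $A_\mu(w_k)v_k=F_k-\alpha|F_k|_g^2\,v_k$ into Lemma~\ref{lem:taylor}. By~\eqref{eq:direction} and Step~1, we find for $0\le t\le1$ that
\begin{equation}\label{eq:linear}
|P_tF_\mu(\gamma_k(t))-(1-t)F_k|_g
\le\tfrac12|v_k|_g^2+\alpha\,|F_k|_g^2\,|v_k|_g
=\bigl(\tfrac12+o(1)\bigr)|v_k|_g^2 .
\end{equation}
Taking the inner product with $v_k$ and using~\eqref{eq:direction} again, we get
\[
f_k'(t)=(1-t)f_k'(0)+O(|v_k|_g^3)=\bigl(1-t+o(1)\bigr)f_k'(0)
\]
uniformly on $[0,1]$. Thus $f_k(1)-f_k(0)=(\frac12+o(1))f_k'(0)$ and $f_k'(1)=o(1)f_k'(0)$. Since $f_k'(0)<0$, $c_1<1/2$ and $c_2>0$, the full step is admissible for large $k$, and so $\tau_k=1$.

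Write $d_k:=d_g(w_k,w_*)$. The segment from $w_{k+1}$ to $w_*$ shrinks to $w_*$, so on it we may replace $\lambda$ by $\lambda_*-o(1)$ in~\eqref{eq:error}. Together with~\eqref{eq:linear} at $t=1$, this yields
\[
\bigl(\lambda_*-o(1)\bigr)\,d_{k+1}\le|F_{k+1}|_g\le\bigl(\tfrac12+o(1)\bigr)|v_k|_g^2 .
\]
In particular, $d_{k+1}=o(|v_k|_g)$. The triangle inequality $|v_k|_g=d_g(w_k,w_{k+1})\le d_k+d_{k+1}$ now gives $|v_k|_g\le(1+o(1))\,d_k$, and the theorem follows.
\end{proof}

\section{Can the Armijo constant be one half?}\label{sec:endpoint}

For $c_1=1/2$, whether the full step is accepted depends on the sign of a cubic term. That sign can be wrong at every iteration, even for three equal masses on the circle and the usual rule of halving a rejected step.

\begin{proposition}
Let $H=\mathbb{R}^2\cong\mathbb{C}$ and let $\mu$ be the uniform measure on the cube roots of unity, which is stable with $w_*=0$. Let $\alpha\ge0$ and $c_1=1/2<c_2<1$. If $w_0$ is real, positive and sufficiently small, then the rules of the algorithm permit $\tau_k=1/2$ for all $k$, and with this choice $d_g(w_{k+1},0)/d_g(w_k,0)\to1/2$.
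\end{proposition}

\begin{proof}
Along the real diameter $\gamma(s)=\tanh(s/2)$, the potential is
\[
h(s):=\Psi_\mu(\gamma(s))
=-\tfrac13s+\tfrac23\log\bigl(\cosh s+\tfrac12\sinh s\bigr)
=\tfrac14s^2-\tfrac1{12}s^3+O(s^4).
\]
Suppose $w_k=\gamma(s)$ with $s>0$ small. By symmetry under complex conjugation, $F_k$ and $v_k$ are tangent to $\gamma$. So $f_k(t)=h(s+tv)$, where
\[
v=-\frac{h'(s)}{h''(s)+\alpha\,h'(s)^2}=-s+O(s^2).
\]
This gives $f_k'(0)=-\frac12s^2+O(s^3)$, $f_k''(0)=-f_k'(0)+O(s^4)$ and $f_k'''(0)=\frac12s^3+O(s^4)$. Hence, for $0\le t\le1$,
\[
f_k(t)-f_k(0)-\tfrac12\,tf_k'(0)=\tfrac12\,t(1-t)f_k'(0)+\tfrac1{12}\,t^3s^3+O(s^4).
\]
For small $s$, this is positive at $t=1$ and negative at $t=1/2$. So~\eqref{eq:armijo} rejects the full step and accepts the half step. The half step also satisfies~\eqref{eq:wolfe}, because $f_k'(1/2)=(\frac12+O(s))f_k'(0)$ and $c_2>1/2$. It leads to the parameter $s+v/2=s/2+O(s^2)\in(0,\frac34s)$, so the argument repeats. Since $d_g(\gamma(s),0)=s$, the claim follows.
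\end{proof}

\section{Conclusion and Future Directions}

The convergence theorem rests on the two inequalities of Proposition~\ref{prop:bounds} and the Taylor estimate of Lemma~\ref{lem:taylor}, none of which involves the dimension. The global part of the argument is also explicit. For $w_0=0$, Proposition~\ref{prop:bounds} gives $\lambda\ge\frac18\delta^3(\delta^2/2)^{2/\delta}$, while \eqref{eq:direction}, \eqref{eq:decrease} and~\eqref{eq:error} give
\[
\sum_{k=0}^\infty d_g(w_k,w_*)^2\le\frac{(1+\alpha)^2\log(2/\delta^2)}{c_1(1-c_2)\,\lambda^4}.
\]
This bounds the number of iterations needed to reach any given accuracy, but the bound is exponential in $1/\delta$. The experiments in~\cite{CS} suggest that the method is much faster, and it would be interesting to know whether a polynomial bound holds.

\end{document}
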